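\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}
\def\pa{\partial}
\def\bR{{\mathbb{R}}}
\def\Re{{\rm Re}\,}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.--}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{A short proof of quantum confinement\\ by a purely magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colin de Verdi\`ere and Truc showed that a magnetic field which grows like the inverse square of the distance to the boundary, with a continuous direction, makes the magnetic Schr\"odinger operator essentially self-adjoint. We give a shorter proof, which needs neither a partition of unity nor a global lower bound for the quadratic form. One integration by parts and one test function show that a solution at a very negative energy has only a small fraction of its mass on each set of a fixed finite cover, so that it vanishes. In an independent final section, we show that the constant in the two-dimensional theorem cannot be lowered.
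\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}
A charged quantum particle in an open set $\Omega\subset\bR^d$, subject to a magnetic field $B=dA$, is described by the operator $H_A=-\sum_j(\pa_j-ia_j)^2$ on $C_0^\infty(\Omega)$. When $H_A$ is essentially self-adjoint, the evolution is determined without any boundary condition, and the field is said to be {\it confining}.

Let $D$ be the distance to the boundary. Colin de Verdi\`ere and Truc \cite{CT} proved that $B$ is confining if $|B|_{\rm sp}\geq(1+\eta)D^{-2}$ near the boundary and the direction of $B$ is continuous up to it. In the plane they allow $\eta=0$. Our aim is to reach these theorems by a more direct route.

\subsection{Previous works}
Two classical tools underlie the subject. One is the commutator bound for the magnetic energy, used by Avron, Herbst and Simon \cite{AHS}. The other is the identity of Wienholtz \cite{Wi} and Agmon \cite{Ag} for the energy of a cut-off solution. For scalar potentials, Brusentsev \cite{Br} and G.~and I.~Nenciu \cite{NN1} derived essential self-adjointness from Hardy inequalities, using weights whose gradient is compensated by the Hardy term.

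The proof in \cite{CT} has three stages. The commutator bound is first applied in patches where the direction of $B$ is almost constant. The patches are then glued by a quadratic partition of unity and the IMS formula, which gives
\begin{equation}\label{global}
h_A(u)\geq(1-\epsilon)\int_{\Omega\cap\{|x|\leq R\}}|B|_{\rm sp}|u|^2-C_{\epsilon,R}\|u\|^2,
\qquad u\in C_0^\infty(\Omega).
\end{equation}
Finally, this bound is inserted in a simplified form of the Agmon estimate of \cite{NN1}. We know of no other proof of these theorems in their full generality.

Among later works, the closest are those of Milatovic and Truc \cite{MT} and of Robinson \cite{Ro}. The first treats operators $Q^*Q+V$, with $Q$ elliptic of order one and $V$ of inverse square growth, on manifolds whose completion is smooth. The second treats diffusion operators with a Hardy inequality in a boundary layer, which is again extended to the whole domain before use. For radial fields in the disc, G.~and I.~Nenciu \cite{NN2} lowered the constant $1$ to $\sqrt3/2$.

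\subsection{Rough description of our results}
Let $v\in L^2(\Omega)$ solve $(H_A+\lambda)v=0$. Suppose that the direction of $B$ is almost constant within distance $r$ of a set $S$ near the boundary. We test the equation with the minimum of two distance functions. The singular terms cancel exactly, and what is left is
\[ \int_S|v|^2\leq\frac{\|v\|^2}{\lambda r^2-1}~. \]
The same bound holds for the part of $\Omega$ away from the boundary. Finitely many such sets, independent of $\lambda$, cover $\Omega$. Hence $v=0$ for large $\lambda$.

The integration by parts (Lemma \ref{square}) is the two classical tools used in one step, and freezing the direction on a finite cover is an idea of \cite{CT}. What we add is the mass bound (Lemma \ref{mass}), which replaces both the gluing and the global Agmon estimate. Sections \ref{sec:square}--\ref{sec:end} contain the whole proof in the Euclidean case.

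The remaining sections are complements. They cover the Riemannian theorem of \cite{CT}, the bound (\ref{global}), which is no longer needed for confinement, and an example showing that the optimal constant for general planar fields is $1$. The value of that constant was asked for in \cite{CT}.

\subsection{Open problems}
We leave two questions about Theorem \ref{thd} in dimension $d\geq3$.
\begin{itemize}
\item Does it remain true with $\eta=0$?
\item Can the example of Section \ref{sec:sharp} be adapted to these dimensions, with a direction which is continuous at the boundary?
\end{itemize}

\section{Definitions and background results}

\subsection{The domain and the distance to the boundary}\label{sec:dist}
Throughout, $d\geq2$ and $\Omega\subset\bR^d$ is open with non-empty boundary. Let $d_R(x,y)$ be the infimum of the lengths of the paths from $x$ to $y$ in $\Omega$; it is $+\infty$ if there is no such path. Let $\widehat\Omega$ be the completion for $d_R$, and $\Omega_\infty=\widehat\Omega\setminus\Omega$. As in \cite{CT}, $\Omega$ is called {\it regular} if $\Omega_\infty$ is compact.

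We put $D(x)=d_R(x,\Omega_\infty)$. This is also the Euclidean distance to $\pa\Omega$, as one sees by following a segment to a nearest boundary point. {\it Near the boundary} means on $\{D<\delta\}$ for some $\delta>0$. For $S\subset\Omega$ we write
\[ S^r=\{x\in\Omega~|~d_R(x,S)<r\}~. \]
Lipschitz functions are understood with respect to $d_R$. An $L$-Lipschitz function satisfies $|df|\leq L$ almost everywhere, and the usual rules for products and integration by parts apply to it.

Fix compact sets $K_k\subset{\rm int}\,K_{k+1}$ with union $\Omega$, and put $D_k=d_R(\cdot,\Omega\setminus K_k)$. These functions are $1$-Lipschitz, have compact support, and {\it increase to $D$}. Indeed, a sequence converging to a point of $\Omega_\infty$ leaves $K_k$, so $D_k\leq D$. Conversely, a closed ball with centre $x$ and radius less than $D(x)$ is compact, so it lies in $K_k$ for large $k$.

\subsection{Antisymmetric forms}
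In suitable orthonormal coordinates, a real antisymmetric form $B$ on $\bR^d$ equals $\sum_k\beta_k\,dx_{2k-1}\wedge dx_{2k}$ with $\beta_k\geq0$. Its {\it spectral norm} is $|B|_{\rm sp}=\sum_k\beta_k$, which is half the trace norm of its matrix. If $B\neq0$, its {\it direction} is $n=B/|B|_{\rm sp}$.

A {\it frame} is an orthonormal family $e=(e_1,\dots,e_{2p})$ in $\bR^d$, with $0\leq2p\leq d$. We set
\[ B_e=B(e_1,e_2)+\cdots+B(e_{2p-1},e_{2p})~, \]
so that $B_e=0$ for the empty frame. By the normal form above, every $B$ has a frame with $B_e=|B|_{\rm sp}$.

\subsection{Magnetic fields}
The potential $A=\sum a_jdx_j$ is real and smooth on $\Omega$, and $B=dA$ has components $b_{jk}=\pa_ja_k-\pa_ka_j$. We write
\[ \nabla_j=\pa_j-ia_j,\qquad H_A=-\sum_j\nabla_j^2,\qquad h_A(u)=\int|\nabla u|^2,\qquad\langle u,v\rangle=\int u\bar v~. \]
Formally $\nabla_j^*=-\nabla_j$, and $[\nabla_j,\nabla_k]=-ib_{jk}$.

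\subsection{The Riemannian context}\label{sec:riem}
On a Riemannian manifold $(\Omega,g)$, lengths, norms and volumes are those of $g$, and $H_A=\nabla^*\nabla$. Section \ref{sec:dist} carries over, with the value $+\infty$ allowed for $D$ and $D_k$. Closed balls about $x$ of radius less than $D(x)$ are still compact, by the Hopf--Rinow argument: a geodesic which cannot be continued converges to a point of $\Omega_\infty$.

An {\it $\epsilon$-chart} at $x_0\in\Omega_\infty$ is a chart on $U\cap\Omega$, where $U$ is a neighbourhood of $x_0$ in $\widehat\Omega$, in which $(1-\epsilon)|\xi|\leq|\xi|_g\leq(1+\epsilon)|\xi|$ for all tangent vectors $\xi$. The manifold is {\it regular} if $\Omega_\infty$ is compact and each of its points has $\epsilon$-charts for all $\epsilon>0$. We say that the direction of $B$ {\it has a limit} at $x_0$ if this is so, for the flat metric of the chart, in $\epsilon$-charts with $\epsilon$ arbitrarily small. This is how we read the corresponding hypothesis of \cite{CT}.

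\subsection{Essential self-adjointness}\label{sec:esa}
A densely defined symmetric operator which is bounded below by a positive constant is essentially self-adjoint if and only if its adjoint is injective \cite[Theorem X.26]{RS}. Since $H_A\geq0$, the field is therefore confining if, for one $\lambda>0$, the equation $(H_A+\lambda)v=0$ has no non-zero distribution solution in $L^2(\Omega)$. Such solutions are smooth, by elliptic regularity.

\section{Main results}

The first three statements are Theorems 3.1, 3.2 and 3.4 of \cite{CT}, in the numbering of the arXiv version. Their hypotheses involve $B$ only, so they hold in every gauge.

\begin{theorem}\label{th2}
Let $d=2$ and let $\pa\Omega$ be compact. If $|B|_{\rm sp}\geq D^{-2}$ near the boundary, then $H_A$ is essentially self-adjoint.
\end{theorem}

In \cite{CT} the boundary is also required to have finitely many components. We do not need this.

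\begin{theorem}\label{thd}
Let $\Omega\subset\bR^d$ be regular. Suppose that $|B|_{\rm sp}\geq(1+\eta)D^{-2}$ near the boundary for some $\eta>0$, and that the direction of $B$ has a limit at every point of $\Omega_\infty$. Then $H_A$ is essentially self-adjoint.
\end{theorem}

\begin{theorem}\label{thg}
Theorem \ref{thd} also holds on regular Riemannian manifolds.
\end{theorem}

We recover the form bound of \cite{CT} as well.

\begin{theorem}\label{thform}
Let $\Omega\subset\bR^d$ be regular. Suppose that $B$ has no zero near the boundary and that its direction has a limit at every point of $\Omega_\infty$. Then (\ref{global}) holds for all $0<\epsilon<1$ and $R>0$. If $d=2$, it holds with $\epsilon=0$ as soon as $\pa\Omega$ is compact and $B$ has no zero near it.
\end{theorem}

Finally, the constant in Theorem \ref{th2} is the best possible.

\begin{proposition}\label{sharp}
For every $\alpha<1$, there is a smooth potential $A$ on the unit disc such that $|B|_{\rm sp}\geq\alpha D^{-2}$ near the boundary and $H_A$ is not essentially self-adjoint.
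\end{proposition}

\section{Proof of the main results}

\subsection{Completing the square}\label{sec:square}

\begin{lemma}\label{square}
Let $e$ be a frame. Let $u$ be smooth and $f$ real and Lipschitz, one of them with compact support. Then
\[ \int B_ef^2|u|^2\leq\Re\langle H_Au,f^2u\rangle+\int|df|^2|u|^2~. \]
\end{lemma}

\begin{proof}
Take orthonormal coordinates whose first $2p$ axes are given by $e$. Let $Q$ run over the operators $\nabla_{2k-1}+i\nabla_{2k}$ for $k\leq p$ and $\nabla_j$ for $j>2p$. The commutation relation gives
\begin{equation}\label{factor}
H_A=\sum_QQ^*Q+B_e~.
\end{equation}
The commutator $[Q,f]$ is multiplication by a function $q$, and $\sum_Q|q|^2=|df|^2$. Since $fQu=Q(fu)-qu$ and $Q(f^2u)=f\,(Q(fu)+qu)$, we have
\begin{equation}\label{point}
\Re\left(Qu\;\overline{Q(f^2u)}\right)=|Q(fu)|^2-|q|^2|u|^2~.
\end{equation}
Integrate, sum over $Q$ using (\ref{factor}), and discard the terms $\|Q(fu)\|^2$.
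\end{proof}

\subsection{A bound on the mass}

\begin{lemma}\label{mass}
Let $v\in L^2(\Omega)$, let $S\subset\Omega$ be a Borel set, and let $r,\mu>0$. Suppose that
\begin{equation}\label{hyp}
\int(D^{-2}+\mu)f^2|v|^2\leq\int|df|^2|v|^2
\end{equation}
for every real Lipschitz $f$ with compact support which vanishes outside $S^r$. Then
\[ \mu r^2\int_S|v|^2\leq\|v\|^2~. \]
\end{lemma}

\begin{proof}
Let $\phi=\max(r-d_R(\cdot,S),0)$ and $N\geq1$. We apply (\ref{hyp}) to
\[ f_k=\min(\phi,ND_k)~. \]
This function is $N$-Lipschitz. Outside the closed set $E_k=\{ND_k\leq\phi\}$ it equals $\phi$, which is $1$-Lipschitz. So the right side of (\ref{hyp}) is at most $N^2\int_{E_k}|v|^2+\|v\|^2$. As $k\to\infty$, $f_k$ increases to $f=\min(\phi,ND)$ and $E_k$ decreases to $E=\{ND\leq\phi\}$. Hence
\[ \int D^{-2}f^2|v|^2+\mu\int f^2|v|^2\leq N^2\int_E|v|^2+\|v\|^2~. \]
On $E$ we have $D^{-2}f^2=N^2$. The first term on the left thus absorbs the first term on the right, which is finite, and $\mu\int f^2|v|^2\leq\|v\|^2$. As $N\to\infty$, $f$ increases to $\phi$, which equals $r$ on $S$.
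\end{proof}

\subsection{End of the proof in the Euclidean case}\label{sec:end}

\begin{proposition}\label{crit}
Suppose that there are $r>0$, Borel sets $S_1,\dots,S_m$ covering $\{D<2r\}$, and frames $e^1,\dots,e^m$ such that $B_{e^l}\geq D^{-2}$ on $S_l^r$. Then $H_A$ is essentially self-adjoint.
\end{proposition}

\begin{proof}
Add the set $S_0=\{D\geq2r\}$, with the empty frame $e^0$. Since $D>r$ on $S_0^r$, we have $B_{e^l}\geq D^{-2}-r^{-2}$ on $S_l^r$ for $l=0,\dots,m$.

Take $\lambda=(m+3)r^{-2}$, and let $v\in L^2(\Omega)$ solve $H_Av=-\lambda v$. Lemma \ref{square} with $u=v$ gives (\ref{hyp}) for every $S_l$, with $\mu=(m+2)r^{-2}$. By Lemma \ref{mass},
\[ \|v\|^2\leq\sum_{l=0}^m\int_{S_l}|v|^2\leq\frac{m+1}{m+2}\,\|v\|^2~. \]
So $v=0$, and Section \ref{sec:esa} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Choose $r$ with $|b_{12}|\geq D^{-2}$ on $\{D<3r\}$, and put $S_\pm=\{D<2r,\ \pm b_{12}>0\}$. A path of length less than $r$ starting in $S_\pm$ stays in $\{D<3r\}$, so $b_{12}$ keeps its sign along it. Thus $\pm b_{12}\geq D^{-2}$ on $S_\pm^r$. Apply Proposition \ref{crit} with the frames $(\pa_1,\pm\pa_2)$.
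\end{proof}

\begin{proof}[Proof of Theorem \ref{thd}]
Let $y\in\Omega_\infty$, let $n$ be the limit of the direction at $y$, and choose a frame $e$ with $n_e=1$. There is then $\rho>0$ such that
\[ B_e\geq(1+\eta)^{-1}|B|_{\rm sp}\geq D^{-2} \]
at all points of $\Omega$ within distance $2\rho$ of $y$. Cover the compact set $\Omega_\infty$ by finitely many of the open balls $\{d_R(\cdot,y)<\rho\}$ of $\widehat\Omega$. Their union contains $\{D<2r\}$ for some $r>0$, which we take smaller than all the radii. Apply Proposition \ref{crit} to the intersections $S_1,\dots,S_m$ of these balls with $\Omega$.
\end{proof}

\subsection{The Riemannian case}

\begin{proof}[Proof of Theorem \ref{thg}]
Take an $\epsilon$-chart at $y\in\Omega_\infty$ in which the direction has a limit. The flat spectral norm of $B$ is at least $(1-\epsilon)^2$ times the Riemannian one. So some frame of the chart satisfies $B_e\geq(1-\epsilon)^3(1+\eta)D^{-2}$ near $y$.

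Lemma \ref{square}, applied in the chart with $f=1$, bounds the flat energy of $u$ from below by $\int B_e|u|^2$. The Riemannian volume density lies between $(1-\epsilon)^d$ and $(1+\epsilon)^d$, and $|\nabla u|_g\geq(1+\epsilon)^{-1}|\nabla u|$. For small $\epsilon$ we obtain
\[ h_A(u)\geq\frac{(1+\eta)(1-\epsilon)^{d+3}}{(1+\epsilon)^{d+2}}\int D^{-2}|u|^2\,|dx|_g\geq\int D^{-2}|u|^2\,|dx|_g \]
for all smooth $u$ with compact support in some ball $\{d_R(\cdot,y)<3\rho\}\cap\Omega$. By mollification this extends to Lipschitz $u$.

With these radii $\rho$, define $r$, $S_0,\dots,S_m$, $\lambda$, $\mu$ and $v$ as in Section \ref{sec:end}. The identity (\ref{point}) holds with $\nabla$ in place of $Q$ and the scalar product of $g$. For real Lipschitz $f$ with compact support, it gives
\[ h_A(fv)+\lambda\|fv\|^2=\int|df|_g^2\,|v|^2\,|dx|_g~. \]
This yields (\ref{hyp}) for $S_1,\dots,S_m$ by the previous bound, and for $S_0$ because $h_A\geq0$. The proof of Lemma \ref{mass} is unchanged, and $v=0$ as before.
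\end{proof}

\subsection{The lower bound for the magnetic Dirichlet integral}
The bound (\ref{global}) is obtained, as in \cite{CT}, from a partition of unity. It is not used in any other proof.

\begin{proof}[Proof of Theorem \ref{thform}]
The constructions of Section \ref{sec:end} give sets $S_1,\dots,S_m$ covering $\{D<2r\}$, with $B_{e^l}\geq(1-\epsilon)|B|_{\rm sp}$ on $S_l^r$. In the plane they give this with $\epsilon=0$. Add $S_0$ and $e^0$ as before. The function $V=(1-\epsilon)|B|_{\rm sp}1_{\{|x|\leq R\}}$ is bounded on $S_0^r$ by a constant $c$, so $B_{e^l}\geq V-c$ on $S_l^r$ for all $l$.

Let $\phi_l=\max(r-d_R(\cdot,S_l),0)$. Since $\sum\phi_l^2\geq r^2$, the functions $f_l=\phi_l\,(\sum_j\phi_j^2)^{-1/2}$ are Lipschitz, and $\sum f_l^2=1$. Summing Lemma \ref{square} over the pairs $(e^l,f_l)$ gives
\[ \int(V-c)|u|^2\leq h_A(u)+C\|u\|^2~. \]
\end{proof}

\section{Examples}

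\subsection{Polyhedra}
Proposition \ref{crit} involves no compactness. Let $\Omega=\bigcap_i\{L_i>0\}$ be a convex polyhedron, bounded or not, where the finitely many $L_i$ are affine with $|dL_i|=1$ and $\pa_1L_i\neq0$. The potential $A=-\sum_i(L_i\,\pa_1L_i)^{-1}dx_2$ has $b_{12}=\sum_iL_i^{-2}\geq D^{-2}$. So a single frame suffices, and the field is confining. The bounded case is treated in \cite[Section 5.1]{CT}.

\subsection{A non-confining field of almost critical size}\label{sec:sharp}
We prove Proposition \ref{sharp} by adding to a radial field many thin tubes, each with flux slightly below $2\pi$. Integer fluxes are removed by a holomorphic factor, as in Aharonov and Casher \cite{AC}. The tubes then leave behind a scalar potential, much as the small holes of Cioranescu and Murat \cite{CM} do.

Let $\Omega$ be the unit disc, $z=x_1+ix_2$ and $t=1-|z|^2\leq2D$. We write $\pa,\bar\pa$ for the derivatives in $z,\bar z$. For a real smooth function $\Phi$, the potential $-\pa_2\Phi\,dx_1+\pa_1\Phi\,dx_2$ has field $\Delta\Phi$, and (\ref{factor}) reads
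\begin{equation}\label{planar}
H_A=Q^*Q+\Delta\Phi,\qquad Q=2\bar\pa+2(\bar\pa\Phi),\qquad Q^*=-2\pa+2(\pa\Phi)~.
\end{equation}

\paragraph{A radial model.}
Let $Q_0$ correspond to $\Phi_0=-\frac12\log t$, for which $\Delta\Phi_0=2t^{-2}$. Fix $s\in[\frac14,\frac12)$ with $(s+\frac12)^2>\alpha$, and let $w=t^{-s}$, which lies in $L^2$. Differentiating, we find $Q_0w=(2s+1)z\,t^{-s-1}$ and $Q_0^*Q_0w=-Ww$, where
\[ W=(2s+1)\,\frac{2t+(2s+1)|z|^2}{t^2}\geq\frac{(2s+1)^2}{t^2}\geq\frac{(s+\frac12)^2}{D^2}~. \]
In particular, $\tau=W-2t^{-2}$ is positive.

\paragraph{The tubes.}
Fix a smooth radial $\sigma\geq0$ with compact support in the unit disc and integral $2\pi$, and put $\sigma_\ell=\ell^{-2}\sigma(\cdot/\ell)$. We claim that there are a locally finite family of discs $O_k=\{|z-z_k|\leq\ell_k\}\subset\Omega$ and numbers $0<c_k<1$ such that, with $M_k=\max_{O_k}t^{-3}$,
\[ \tau'=\sum_kc_k\,\sigma_{\ell_k}(\cdot-z_k)\quad\mbox{satisfies}\quad|\tau'-\tau|\leq1,\qquad\mbox{and}\quad\sum_kM_kc_k\ell_k^{1/2}<\infty~. \]

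To see this, write $\tau$ as a locally finite sum of non-negative functions $\tau_j\in C_0^\infty(\Omega)$, $j\geq1$. As $\ell\to0$, $(2\pi)^{-1}\tau_j*\sigma_\ell$ tends uniformly to $\tau_j$. For fixed $\ell$, this convolution is a uniform limit of finite sums $\sum c\,\sigma_\ell(\cdot-\zeta)$, with $\zeta\in{\rm supp}\,\tau_j$, $0<c<1$ and $\sum c=(2\pi)^{-1}\int\tau_j$. For each $j$, take $\ell$ less than half the distance from ${\rm supp}\,\tau_j$ to the boundary. Taking it small enough, and the sum fine enough, makes both the error and the contribution to the series less than $2^{-j}$. This proves the claim.

Let $G$ be the radial solution of $\Delta G=\sigma-2\pi\delta_0$ which vanishes outside the unit disc. It is non-negative and non-increasing in $|z|$, and $G\sim-\log|z|$ at $0$. Also $G\in L^1$ and $dG\in L^{4/3}$. For radii $0<\rho_k<\ell_k$, put
\[ \psi=\sum_k\left[c_k\,G\Big(\frac{\cdot-z_k}{\ell_k}\Big)+(1-c_k)\,G\Big(\frac{\cdot-z_k}{\rho_k}\Big)\right],\qquad\gamma=\sum_k(1-c_k)\,\sigma_{\rho_k}(\cdot-z_k)~. \]
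Then $\psi,\gamma\geq0$ and $\Delta\psi=\tau'+\gamma-2\pi\sum_k\delta_{z_k}$. By scaling,
\begin{align*}
\int t^{-3}\psi+\|t^{-3}d\psi\|_{L^{4/3}}&\leq C\sum_kM_k\big(c_k\ell_k^{1/2}+\rho_k^{1/2}\big)~,\\
\int t^{-3}\gamma\,e^{-2\psi}&\leq2\pi\sum_kM_k\,e^{-2c_kG(\rho_k/\ell_k)}~.
\end{align*}
We choose the $\rho_k$ so small that both series converge.

\paragraph{The field.}
By Weierstrass' theorem, there is a holomorphic function $P$ on $\Omega$ whose zeros, counted with multiplicity, are the $z_k$. The function $\Phi_1=\psi+\log|P|$ satisfies $\Delta\Phi_1=\tau'+\gamma$, so it is smooth. Let $A$ and $Q$ correspond to $\Phi_0+\Phi_1$. The field is
\[ b_{12}=2t^{-2}+\tau'+\gamma\geq W-1~, \]
which exceeds $\alpha D^{-2}$ near the boundary. For $u\in C_0^\infty(\Omega)$ we have
\begin{equation}\label{control}
\int(2t^{-2}+\gamma)|u|^2\leq h_A(u),\qquad\|u\|_{L^4}^2\leq Ch_A(u)~.
\end{equation}
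The first bound follows from (\ref{planar}). The second follows from the diamagnetic inequality $|d|u||\leq|\nabla u|$ and the Sobolev embedding $H_0^1(\Omega)\subset L^4(\Omega)$.

\paragraph{A square integrable solution.}
The function $\Theta=Pe^{-\Phi_1}$ is smooth and $|\Theta|=e^{-\psi}\leq1$, so $v=\Theta w$ is smooth and lies in $L^2$. Away from the $z_k$ we have $P'/P=2\pa(\Phi_1-\psi)$. Hence, for smooth $F$,
\[ Q(\Theta F)=\Theta\,Q_0F,\qquad Q^*(\Theta F)=\Theta\,(Q_0^*F+4F\,\pa\psi)~. \]
With (\ref{planar}), this gives, almost everywhere,
\[ H_Av=(\tau'-\tau)\,v+\gamma v+4\Theta\,(\pa\psi)\,Q_0w~. \]
The first term is in $L^2$, the last is in $L^{4/3}$, and $\int\gamma|v|^2<\infty$. By (\ref{control}), it follows that $|\langle H_Av,u\rangle|\leq Ch_A(u)^{1/2}$ on $C_0^\infty(\Omega)$.

The Riesz theorem, in the completion of $C_0^\infty(\Omega)$ for $h_A$, now provides a function $v_1$ with $H_Av_1=H_Av$ in the sense of distributions. By (\ref{control}), $\int t^{-2}|v_1|^2<\infty$. On the other hand,
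\[ \int t^{-2}|v|^2\geq\int(1-2\psi)\,t^{-2-2s}=\infty~. \]
So $v-v_1$ is a non-zero element of the kernel of $H_A^*$. Since $H_A\geq2$, the operator $H_A$ is not essentially self-adjoint, by Section \ref{sec:esa}. \hfill$\square$

\end{document}
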